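\documentclass[prl,twocolumn,nofootinbib,floatfix,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Exact region of the $Z_{cs}$ pole as the $U$-spin partner of
$Z_c(3900)$\\ at finite $\text{SU(3)}_F$ breaking, and implications for
$Z_{cs}^{\prime}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $Z_{cs}(3985)$ found by BESIII is widely identified with the $U$-spin
partner of $Z_c(3900)$. The calculations behind this assignment choose a
potential, and they either neglect $\text{SU(3)}_F$ breaking in it or confine
the breaking to a few constants. We remove both restrictions. For an arbitrary
short-range coupled-channel Hamiltonian and an arbitrary Hermitian breaking of
norm at most $\eps$, we determine exactly which complex energies can be poles in
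the strange sector. The answer depends on the interaction only through its range
and the on-shell non-strange amplitude. It holds to all orders in $\eps$ and
includes mixing with states that the $Z_c$ channel does not see. We apply it to
effective-range amplitudes fixed by the 2026 poles of $Z_c(3900)$ and
$Z_c(4020)$. At zero range, $Z_{cs}$ must exist within $\eps$ of $3979.9$ MeV if
$\eps<14.4$ MeV, and $Z_{cs}^{\prime}$ within $\eps$ of $4124.4$ MeV if
$\eps<8.9$ MeV. These limits are sharp. For a range of $0.5$ fm we prove
existence up to $6.0$ and $4.6$ MeV. The least breaking that puts a pole at
$Z_{cs}(4000)$ is $20$ MeV for a range of $0.5$ fm and only $5$ MeV for $1$ fm.
\end{abstract}

\maketitle

{\it Introduction.}---Two hidden-charm structures with strangeness have been
seen close to the $\bar D_sD^*/\bar D_s^*D$ thresholds. BESIII observed
$Z_{cs}(3985)$ in open-charm final states~\cite{BES}, and LHCb observed
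$Z_{cs}(4000)$ in $J/\psi K$~\cite{LHCb}. Their central masses and widths are
\begin{eqnarray}
Z_{cs}(3985):&\quad&(M,\Gamma)=(3982.5,\ 12.8)\text{ MeV},\nonumber\\
Z_{cs}(4000):&\quad&(M,\Gamma)=(4003,\ 131)\text{ MeV}.\label{eq:exp}
\end{eqnarray}

Meng, Wang and Zhu~\cite{MWZ} fixed a contact interaction from $Z_c(3900)$ and
$Z_c(4020)$, using heavy quark spin symmetry (HQSS), and carried it unchanged to
the strange sector. They obtained a $U$-spin partner with
$(M,\Gamma)\simeq(3984,28)$ MeV and predicted a $Z_{cs}^{\prime}$ near $4130$
MeV. Yang {\it et al.}~\cite{Yang} made the same assignment, and Baru {\it et
al.}~\cite{Baru} studied it with three open-charm channels. Du {\it et
al.}~\cite{Du} added breaking terms to the contact constants and estimated their
size as about $20\%$. The latest joint fit of experimental and lattice data, by
Chen, Du and Guo~\cite{CDG}, uses a symmetric contact potential. It finds
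resonances with $(M,\Gamma/2)=(3879.6\pm4.8,\,32.2\pm4.7)$ MeV and
$(3976.9\pm5.1,\,28.8\pm5.9)$ MeV. In contrast, Refs.~\cite{MWWZ,Chen} pair
$Z_c(3900)$ with $Z_{cs}(4000)$, at the price of sizable breaking.

Each of these works fixes the form of the interaction and of its breaking. They
therefore leave two questions open. Must the partner exist when the symmetry is
only approximate? Where can it lie if only the size of the breaking is known? In
this Letter we give a necessary and sufficient condition for a strange pole, and
derive from it an existence criterion and sharp ranges for the mass and width.

The set of eigenvalues that small perturbations can reach is called a
pseudospectrum~\cite{TE}. It is much used for quasinormal modes~\cite{QNM}. For
Hermitian perturbations of a known matrix it can be computed by a one-parameter
optimization~\cite{Karow}, and we borrow the convexity argument behind that
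method. It is also known that $S$-matrix residues control the first-order
sensitivity of a pole~\cite{Petermann}, and that the characteristic function
controls the resolvent of a dissipative operator~\cite{NF}. The step that is new,
to our knowledge, is an exact formula for the Hermitian pseudospectrum in terms
of the on-shell amplitude. This matters for hadrons, whose short-distance
Hamiltonian is unknown.

{\it $U/V$-spin partners at finite breaking.}---We use the $R$-matrix
division~\cite{WE} into a core and an exterior. The core contains the two-meson
wave functions at $r<r_c$ and any compact states. We assume only the following.
\begin{itemize}
\item The core Hamiltonian $H$ is self-adjoint and bounded below, and its
resolvent is compact.
\item The core couples to $n$ channels through a linear map $\gamma$ from the
form domain of $H$ onto $\mathbb C^n$, continuous in the form norm.
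\end{itemize}
For a force of range $r_c$, $H$ carries Neumann conditions and $\gamma\psi$
lists the radial functions at the surface. The interaction may be nonlocal. If
$\gamma$ is not onto, we restrict the channel space to its image.

With $\im X=(X-X^\dagger)/2i$, the inverse $R$ matrix
\begin{equation}
F(z)=\left[\gamma(H-z)^{-1}\gamma^\dagger\right]^{-1}\label{eq:F}
\end{equation}
is analytic and has $\im F>0$ for $\im z<0$. The exterior enters through the
matrix $L(E)$ of logarithmic derivatives of the outgoing waves, on the Riemann
sheet of interest. The poles solve
\begin{equation}
\det[F(E)-L(E)]=0.\label{eq:pole}
\end{equation}
In the coordinates $\rho=\sqrt{2\mu_i}\,r$, an $S$ wave with threshold $E_i$ has
$L_i=i\sqrt{E-E_i}$. The on-shell amplitude and the range determine $F$. For one
channel with threshold at $E=0$,
\begin{equation}
S=e^{-2iw\beta}\,\frac{F+iw}{F-iw},\quad w=\sqrt E=q-i\kappa,\label{eq:S}
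\end{equation}
where $\beta=\sqrt{2\mu}\,r_c$.

We measure energies from the open-charm threshold of each sector and identify
the two cores in the coordinates $\rho$. The strange sector is then described by
\begin{equation}
H_s=H+W,\qquad W=W^\dagger,\quad\|W\|\le\eps,\label{eq:W}
\end{equation}
together with its own exterior matrix, which we call $L$ from now on. The
physical masses and thresholds enter $L$ exactly, and a rescaling of the channel
couplings can be absorbed into it too. The operator $W$ is otherwise arbitrary.
It may shift levels, change the potential, and violate the $G_{U/V}$ parity of
Ref.~\cite{MWZ}. It may also mix in {\it dark} states, meaning eigenstates of $H$
with $\gamma\psi=0$. These leave no trace in the $Z_c$ amplitude.

The model of Ref.~\cite{MWZ} is a special case. Label $J/\psi\pi(K)$ as channel
1 and the two open-charm channels as 2 and 3, with loop functions $G_i$.
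Eliminating channel 1 gives Eq.~\eqref{eq:pole} with
\begin{equation}
F_{ij}=V_{ij},\quad L_{ij}=\delta_{ij}/G_i-v_{12}^2G_1,\quad i,j=2,3.
\end{equation}
For nonrelativistic momenta, $V_{ii}=C_d+2\mu_iC_d^{\prime}(E-E_i)$. When
$C_d^{\prime}<0$, the sign that gives a negative effective range, this is the
$F$ of a two-level core. Ref.~\cite{MWZ} sets $W=0$. A shift $\delta C_d$
corresponds to $\eps\simeq|\delta C_d/(2\mu C_d^{\prime})|$.

{\it Coupled-channel calculation.}---Fix $E=x-iy$ with $y>0$, and write
$L=L(E)$. For $\eta>0$ put $z=x-i\eta$ and $F=F(z)$, and define
\begin{eqnarray}
A&=&\eta\,(F-L)^\dagger(\im F)^{-1}(F-L),\nonumber\\
\Phi(\eta)&=&\inf_u\frac{y\,u^\dagger Au}{u^\dagger(\im L)u}-(\eta-y)^2,
\nonumber\\
\cE(E)^2&=&\sup_{\eta>0}\Phi(\eta).\label{eq:main}
\end{eqnarray}
The infimum runs over the $u\in\mathbb C^n$ with a positive denominator, and is
$+\infty$ if there are none. Our main result has three parts.

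(A) {\it If $H+W$ has a pole at $E$, then $\|W\|\ge\cE(E)$.}

(B) {\it Let $\cE(E)$ be finite, and add to $H$ one dark state of energy $x$,
which leaves $F$ unchanged. Then some Hermitian $W$ with $\|W\|=\cE(E)$ and rank
at most two gives a pole at $E$.}

(C) {\it Let $\cE>\eps$ on a closed curve in $\im E<0$, with $L$ analytic on and
inside it. Then the number of enclosed poles is the same for all $W$ with
$\|W\|\le\eps$.}

By (A) and (B), $\{E:\cE(E)\le\eps\}$ is exactly the set of strange poles
compatible with the $Z_c$ amplitude. No smaller set can be deduced from $F$, $L$
and $\eps$.

To prove this, define
\begin{equation}
\mathcal M\psi=(H-E)\psi-\gamma^\dagger Lu,\qquad u=\gamma\psi,
\end{equation}
on the core wave functions for which $\mathcal M\psi$ is normalizable. These are
the ones that obey the outgoing boundary condition. The energy $E$ is a pole of
$H+W$ exactly when $W\psi=-\mathcal M\psi$ for some $\psi\ne0$. The flux
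imbalance of $\psi$ is
\begin{equation}
c(\psi)=u^\dagger(\im L)u-y\|\psi\|^2=-\im\langle\psi,\mathcal M\psi\rangle.
\label{eq:c}
\end{equation}
A Hermitian $W$ with $\|W\|\le\eps$ and $W\psi=-\mathcal M\psi$ exists if and
only if
\begin{equation}
c(\psi)=0,\qquad\|\mathcal M\psi\|\le\eps\|\psi\|.\label{eq:map}
\end{equation}
Necessity is clear. For sufficiency, put $f=-\mathcal M\psi$. Since
$\langle\psi,f\rangle$ is real, a Hermitian reflection of
$\mathrm{span}\{\psi,f\}$ takes $\psi/\|\psi\|$ to $f/\|f\|$. Multiply it by
$\|f\|/\|\psi\|$ and extend it by zero. If $f=0$, take $W=0$.

Next we eliminate the unknown Hamiltonian. Let
\begin{equation}
\phi=\mathcal M\psi+i(\eta-y)\psi=(H-z)\psi-\gamma^\dagger Lu.
\end{equation}
Equation~\eqref{eq:c} gives
$\|\phi\|^2=\|\mathcal M\psi\|^2+(\eta-y)^2\|\psi\|^2-2(\eta-y)c$. With the
choice
\begin{equation}
t=(\eta^2-y^2+\eps^2)/y,\label{eq:t}
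\end{equation}
this can be rearranged as
\begin{eqnarray}
N_t(\psi)&\equiv&\|\mathcal M\psi\|^2-\eps^2\|\psi\|^2-t\,c(\psi)\nonumber\\
&=&\|\phi\|^2-\frac{\eps^2+(\eta-y)^2}{y}\,u^\dagger(\im L)u.\label{eq:N}
\end{eqnarray}
Because $\psi=(H-z)^{-1}(\phi+\gamma^\dagger Lu)$, a pair $(\phi,u)$ comes from a
wave function exactly when
\begin{equation}
B\phi=F^{-1}(F-L)u,\qquad B=\gamma(H-z)^{-1}.
\end{equation}
The resolvent identity gives $BB^\dagger=F^{-1}(\im F)(F^\dagger)^{-1}/\eta$. The
smallest solution of $B\phi=a$ has squared norm $a^\dagger(BB^\dagger)^{-1}a$.
Hence, at fixed $u$,
\begin{equation}
\min\|\phi\|^2=u^\dagger Au.\label{eq:min}
\end{equation}
All dependence on $H$ is now contained in $F$. It follows that
\begin{equation}
N_t(\psi)>0\ \text{ for all }\psi\ne0\quad\Longleftrightarrow\quad
\Phi(\eta)>\eps^2.\label{eq:equiv}
\end{equation}
Indeed, for $u=0$ we have $N_t=\|(H-z)\psi\|^2>0$. For $u\ne0$ with
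$u^\dagger(\im L)u\le0$ we have $u^\dagger Au>0$, since $Fu=Lu$ would contradict
$\im F>0$. For the remaining $u$, Eqs.~\eqref{eq:N} and \eqref{eq:min} give the
quotient in Eq.~\eqref{eq:main}. The inequality stays strict under the infimum
because $n$ is finite.

A pole state obeys Eq.~\eqref{eq:map} with $\eps=\|W\|$, so it has $N_t\le0$ for
every $t$. By Eq.~\eqref{eq:equiv}, $\Phi(\eta)\le\|W\|^2$ for every $\eta$. This
proves (A).

For (B), add the dark state $\psi_d$, put $\eps=\cE(E)$, and suppose that
Eq.~\eqref{eq:map} has no solution. Then $(0,\eps^2)$ lies outside the plane set
\begin{equation}
\Omega=\left\{\left(c(\psi),\ \|\mathcal M\psi\|^2+s\right):
\|\psi\|=1,\ s\ge0\right\}.
\end{equation}
The Toeplitz--Hausdorff theorem states that the joint values of two Hermitian
forms on the unit vectors of a complex space form a convex set~\cite{TH}. Thus
$\Omega$ is convex.

It is also closed. Take unit vectors $\psi_j$ with $\|\mathcal M\psi_j\|$
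bounded. The finite-rank term $\gamma^\dagger L\gamma$ has relative form bound
zero, so $\langle\psi_j,H\psi_j\rangle$ is bounded. By compactness a subsequence
converges in norm to some $\psi$, with $\gamma\psi_j\to\gamma\psi$ and
$\mathcal M\psi_j\to\mathcal M\psi$ weakly. Therefore $c(\psi_j)\to c(\psi)$ and
$\|\mathcal M\psi\|\le\liminf\|\mathcal M\psi_j\|$.

A line thus separates $(0,\eps^2)$ strictly from $\Omega$. Since $\Omega$ is
bounded below, a vertical line can be tilted slightly and still separates them.
So there is a real $t$ with $N_t(\psi)>0$ for all $\psi\ne0$. The dark state has
$\mathcal M\psi_d=iy\psi_d$ and $c=-y$, which gives $y^2-\eps^2+ty>0$. Hence $t$
has the form~\eqref{eq:t} with $\eta>0$, and Eq.~\eqref{eq:equiv} yields
$\Phi(\eta)>\cE^2$. This contradiction proves (B).

For (C), replace $H$ by $H+\lambda W$ with $0\le\lambda\le1$. The determinant in
Eq.~\eqref{eq:pole} is analytic in $E$ and continuous in $\lambda$, and by (A) it
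never vanishes on the curve. The argument principle completes the proof.

Every single $\eta$ gives a valid lower bound on $\cE$. The best one is easy to
find. Since $N_t$ is linear in $t$, Eq.~\eqref{eq:equiv} shows that
$\{\eta:\Phi>\eps^2\}$ is an interval, so $\Phi$ has a single positive peak.

The $W$ in (B) is in general nonlocal. For $n=1$ it can be chosen to respect
time reversal. To see this, add a dark copy of the core and use
$W_R\otimes1+W_I\otimes i\sigma_2$, where $W=W_R+iW_I$ in a real basis. This real
operator is equivalent to $W\oplus W^T$, and $W$ and $W^T$ give the same $F$.

We record three special cases. First, for one open $S$ wave,
\begin{equation}
\Phi(\eta)=\frac{y\eta\,|F(z)-iw|^2}{q\,\im F(z)}-(\eta-y)^2.\label{eq:one}
\end{equation}
Put $\eta=y$ and $\theta=(F-iw)/(F+iw)$. Then
$\Phi(y)=4y^2|\theta|^2/(1-|q\theta-i\kappa|^2/|w|^2)$, with a positive
denominator. By Eq.~\eqref{eq:S}, a strange pole of width $\Gamma=2y$ requires
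\begin{equation}
\eps\ \ge\ \Gamma\,e^{-2\kappa\beta}/|S(E)|,\label{eq:simple}
\end{equation}
where $S$ is the non-strange $S$ matrix on the second sheet.

Second, take the two channels with $G_{U/V}=\pm1$ and a common threshold. Then
$F$ and $L$ are diagonal, and $\cE^2=\sup_\eta\min(\Phi_+,\Phi_-)$ with
$\Phi_\pm$ from Eq.~\eqref{eq:one}. This covers all mixing between the two
parities.

Third, let one core level $E_1$ couple to any number of channels, with
self-energy $\Sigma=\gamma^\dagger L\gamma$. This covers the amplitudes of
Refs.~\cite{Du,CDG}, including $J/\psi K$, once their potential is linearized in
$E$. With $p=y/\im\Sigma$,
\begin{equation}
\Phi=p\,(E_1-x-\re\Sigma)^2+y(\im\Sigma-y)-(1-p)\eta^2.\label{eq:level}
\end{equation}
So $\cE$ is finite only for $\im\Sigma\ge y$, and $\cE^2$ is then the sum of the
first two terms.

{\it Near-threshold poles in closed form.}---Consider the two-term
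effective-range amplitude with a resonance~\cite{Hyodo} at
$E_0=x_0-iy_0=(q_0-i\kappa_0)^2$, where $x_0\ge0$. At $r_c=0$ it has
\begin{equation}
F_0(z)=\frac{|E_0|-z}{2\kappa_0}.\label{eq:ere}
\end{equation}
This is a single level with $E_1=|E_0|$ and $\Sigma=2i\kappa_0w$, so
$p=\kappa/\kappa_0$. Put $d=\kappa_0-\kappa$. Equation~\eqref{eq:level} gives
$\cE=\infty$ for $p>1$, and otherwise
\begin{eqnarray}
\cE^2&=&p\,(q_0^2+d^2-q^2)^2+4q^2\kappa d\label{eq:closed1}\\
&=&p\,(x-x_0)^2+4\kappa d\,(q_0^2-\kappa d).\label{eq:closed2}
\end{eqnarray}
Define
\begin{eqnarray}
\eps_c&=&\kappa_0\sqrt{q_0^2-\kappa_0^2/4},\nonumber\\
\eps_1&=&\tfrac13\Big(2|E_0|-\sqrt{4|E_0|^2-3y_0^2}\Big).
\end{eqnarray}
{\it For $\eps<\eps_c$, every $W$ leaves exactly one resonance with
$\kappa>\kappa_0/2$. This partner obeys}
\begin{eqnarray}
&&|x-x_0|\le\eps,\qquad\Gamma\le4\kappa_0\sqrt{q_0^2+\eps},\label{eq:upper}\\
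&&\Gamma\ge4\kappa_0\sqrt{q_0^2-\eps}\qquad\text{if also }\eps<\eps_1.
\label{eq:lower}
\end{eqnarray}
{\it All these bounds are attained, and $\eps_c$ cannot be increased.}

For existence, apply (C) to the half strip $q>0$, $\kappa_0/2<\kappa\le\kappa_0$.
On $\kappa=\kappa_0/2$, Eq.~\eqref{eq:closed2} gives $\cE\ge\eps_c$. Beyond
$\kappa_0$, and for $q\to\infty$, $\cE$ is infinite. For $q\to0$, with
$v=q_0^2/\kappa_0^2\ge1$,
\begin{equation}
(\cE^2-\eps_c^2)/\kappa_0^4=p\,[v+(1-p)^2]^2-v+\tfrac14.
\end{equation}
For $p\ge1/2$ this increases with $v$, and at $v=1$ it is at least
$(p-\tfrac12)^2$. The half strip therefore keeps exactly the one pole that it has
at $W=0$.

Inside it, $\kappa d=p(1-p)\kappa_0^2\le\kappa_0^2/4$. The last term of
Eq.~\eqref{eq:closed2} is thus at least $2(1-p)\eps_c^2\ge(1-p)\eps^2$, which
gives $|x-x_0|\le\eps$. The upper bound on the width follows from
$\Gamma=4\kappa\sqrt{x+\kappa^2}$ and $\kappa\le\kappa_0$.

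For Eq.~\eqref{eq:lower}, consider the line $y=2\kappa_0\sqrt{q_0^2-\xi}$ with
$\eps<\xi\le\eps_1$. On it $q^2=(q_0^2-\xi)/p^2$. Apply $X^2\ge2\xi X-\xi^2$ to
the bracket of Eq.~\eqref{eq:closed1}, drop $d^2$, and use $p\le1$. The result is
\begin{equation}
\cE^2-\xi^2\ge\frac{1-p}{p}\left[4(q_0^2-\xi)(\kappa_0^2-\xi)-\xi^2\right]\ge0,
\end{equation}
since $\eps_1$ is the smaller zero of the bracket. The partner cannot cross this
line as $W$ is switched on. Letting $\xi\to\eps$ gives Eq.~\eqref{eq:lower}. The
level shifts $W=\pm\eps$ attain all the bounds.

Finally, for $\eps=\eps_c$, (B) places a pole at $\kappa=\kappa_0/2$, $x=x_0$.
With one dark state the pole equation is a quartic in $w$. Its roots sum to
$-2i\kappa_0$ and are symmetric under $w\to-w^*$. The other two roots are
therefore purely imaginary or also have $\kappa=\kappa_0/2$. No resonance with
$\kappa>\kappa_0/2$ is left, so $\eps_c$ is sharp.

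For $r_c>0$ the same on-shell amplitude has $F=\chi'(\beta)/\chi(\beta)$, with
\begin{equation}
\chi(\rho)=\cos w\rho+F_0\,\frac{\sin w\rho}{w}.\label{eq:chi}
\end{equation}
Let $D=(w+i\kappa_0)^2-q_0^2=2\kappa_0(iw-F_0)$. The radial equation gives
$\chi'-iw\chi=-De^{-iw\rho}/2\kappa_0$ and
$|\chi(\beta)|^2\,\im F=y\,(1/2\kappa_0+\int_0^\beta|\chi|^2d\rho)$. Hence
\begin{equation}
\Phi(y)=\frac{(\kappa/\kappa_0)\,|D|^2e^{-2\kappa\beta}}
{1+2\kappa_0\int_0^\beta|\chi|^2d\rho}.\label{eq:range}
\end{equation}
From $\chi=e^{iw\rho}-D\sin(w\rho)/(2\kappa_0w)$ we get
$|\chi|\le e^{\kappa\rho}(1+|D|\beta/2\kappa_0)$.

Now take the curve $|D|=m$, $q>0$, and let $m\to q_0^2$ from below. Since
$|D|^2=(q^2+d^2-q_0^2)^2+4q_0^2d^2$, it has $|d|<q_0/2$. It lies in $\im E<0$ if
$q_0<2\kappa_0$, which holds for both inputs below. In the limit,
$\Phi(y)\ge h(\kappa)$ on the curve, where
\begin{equation}
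h(\kappa)=\frac{q_0^4\,(\kappa/\kappa_0)\,e^{-2\kappa\beta}}
{1+2\kappa_0\big(1+\frac{q_0^2\beta}{2\kappa_0}\big)^2
\int_0^\beta e^{2\kappa\rho}d\rho}.
\end{equation}
The function $\ln h$ is concave, so its minimum is at an end point. By (C),
{\it exactly one pole lies in $|D|<q_0^2$, $q>0$, whenever}
\begin{equation}
\eps^2<\eps_*^2\equiv\min_\pm h(\kappa_0\pm q_0/2).\label{eq:star}
\end{equation}
Unlike $\eps_c$, the limit $\eps_*$ is only sufficient.

{\it Numerical results and Discussions.}---We take the $Z_c(3900)$ pole from
Ref.~\cite{CDG}. For $Z_c(4020)$ we take the pole on the sheet $(-,-,-)$ of the
multichannel BESIII analysis, which also established $J^P=1^+$~\cite{BES4020}.
Both states decay mainly to open charm, and we describe each by the elastic
amplitude~\eqref{eq:ere}. We average nearly degenerate thresholds and keep only
$G_{U/V}=+1$, which HQSS decouples from $G_{U/V}=-1$~\cite{MWWZ}. The reduced
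masses in $\beta$ are $968$ and $1004$ MeV. All numbers below are direct
evaluations of the formulas at central values. Input errors, about $5$ MeV for
$Z_c(3900)$, are not included.

\begin{table}
\caption{Guaranteed partners, in MeV. The last two rows use
Eq.~\eqref{eq:star}, and the middle block is for $r_c=0$.}\label{tab:one}
\begin{tabular}{lcc}
\hline\hline
 & $Z_{cs}$ & $Z_{cs}^{\prime}$\\
\hline
Input $(M,\Gamma)$ & $(3879.6,\,64.4)$ & $(4022.44,\,38.54)$\\
Non-strange threshold & $3875.8$ & $4017.11$\\
Strange threshold & $3976.1$ & $4119.05$\\
\hline
$\eps_c$ & $14.4$ & $8.9$\\
$\eps_1$ & $10.6$ & $6.0$\\
$M$ for $\eps<\eps_c$ & $3979.9\pm\eps$ & $4124.4\pm\eps$\\
$\Gamma$ for $\eps=5$ & $55$--$73$ & $30$--$46$\\
\hline
$\eps_*$, $r_c=0.5$ fm & $6.0$ & $4.6$\\
$\eps_*$, $r_c=1$ fm & $1.3$ & $1.8$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:one} lists the partners. The central $Z_{cs}$ agrees with the
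fitted pole of Ref.~\cite{CDG}. The central $Z_{cs}^{\prime}$ agrees with the
$2.1\sigma$ excess that BESIII reported at $4123.5\pm0.7\pm4.7$
MeV~\cite{BESprime}. The central values follow from symmetry alone. What the
present analysis adds is the guarantee and the intervals, which hold for every
$W$ and any number of dark states.

The sensitivity to breaking grows quickly with the range. To first order in
$\eps$, Eq.~\eqref{eq:range} gives
$|E-E_0|\le\eps\,e^{2\kappa_0\beta}\sqrt{|E_0|}/q_0$. The coefficient of $\eps$
is the familiar condition number of the pole~\cite{Petermann}. For $Z_c(3900)$ it
equals $1.3$, $3.1$ and $7.2$ at $r_c=0$, $0.5$ and $1$ fm.

\begin{table}
\caption{Least breaking $\cE$, in MeV, that produces a pole at the parameters in
Eq.~\eqref{eq:exp}. It follows from Eqs.~\eqref{eq:one} and \eqref{eq:chi}. The
maximizing $\eta$ is given in parentheses.}\label{tab:two}
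\begin{tabular}{lccc}
\hline\hline
 & $r_c=0$ & $0.5$ fm & $1$ fm\\
\hline
$Z_{cs}(3985)$ & $13.6\ (0)$ & $8.9\ (0)$ & $6.5\ (0)$\\
$Z_{cs}(4000)$ & $\infty$ & $20\ (84)$ & $5.3\ (66.5)$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:two} treats the parameters in Eq.~\eqref{eq:exp} as pole
positions. At zero range and fixed channel coupling, no $W$ produces
$Z_{cs}(4000)$. At $r_c=1$ fm about $5$ MeV suffices, less than the narrow BESIII
pole needs. A strange pole twice as wide as $Z_c(3900)$ is therefore not by
itself evidence of large breaking. The assignment of Refs.~\cite{MWWZ,Chen} has to
be judged together with the range of the breaking.

The BESIII pole has $\kappa=0.30\,\kappa_0$. At $r_c=0$ its minimal breaking of
$13.6$ MeV is below $\eps_c$, so it would be an extra narrow pole next to a broad
partner. Identifying it with the partner itself requires $\eps\ge14.4$ MeV. With
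the narrower input of Ref.~\cite{MWZ}, $(M,\Gamma)=(3881.7,26.6)$ MeV, the least
breaking that yields the BESIII pole at $r_c=0$ is $6.3$ MeV. This quantifies the
factor of two between the width predicted there and the measured one.

These scales are small. In Ref.~\cite{CDG} the potential is
$C_Z+b\,(E-E_{\rm th})$ near threshold, with $C_Z=-0.200\text{ fm}^2$ and
$b=-0.229\text{ fm}^3$. A $10\%$ change of $C_Z$ amounts to $\eps\simeq17$ MeV.
The comparison is only indicative, since that amplitude differs from
Eq.~\eqref{eq:ere}. It suggests that a generic breaking of $20\%$ exceeds
$\eps_c$. Because $\eps_c$ is sharp, a symmetry of that accuracy cannot by itself
guarantee the partner.

{\it Summary and Outlook.}---We have extended the $U/V$-spin relation between
$Z_c$ and $Z_{cs}$ from a symmetric contact potential to arbitrary short-range
dynamics with bounded breaking. Equation~\eqref{eq:main} gives the exact set of
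allowed strange poles for any number of channels, and (C) gives a criterion for
the partner to exist. For the effective-range amplitude at zero range we obtained
the sharp existence limit and sharp intervals for the mass and width. At finite
range we obtained an explicit sufficient limit.

We have not derived $\eps$ or $r_c$ from QCD, and our numbers rest on the elastic
effective-range amplitude. The general result needs neither that amplitude nor
elasticity. It can be applied to any fitted coupled-channel amplitude of the
form~\eqref{eq:F}, and equally to HQSS and to the $Z_b$ states. A strange pole
measured without imposing $\text{SU(3)}_F$ would then give, through (A), a lower
bound on the breaking for each assumed range.

\end{document}
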